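\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\PGL{{\rm PGL}}\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}\def\SU{{\rm SU}}\def\SO{{\rm SO}}\def\Sz{{\rm Sz}}
\def\Gal{{\rm Gal}}\def\Sym{{\rm Sym}}\def\Aut{{\rm Aut}}

\begin{document}
\title[Cusp forms sharing Hecke eigenvalues]{Cusp forms on $\GL_n$ and $\GL_{n+2}$ sharing Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad and Raghunathan asked whether cusp forms on $\GL_n$ and $\GL_{n+2}$ with nested Hecke eigenvalues are symmetric powers of one form on $\GL_2$. We solve the underlying problem on representations of an arbitrary group, for every $n$. Apart from symmetric powers, the only pairs come from $\GL_2(\F_{n+1})$ extended by field automorphisms of odd order. This settles the question over function fields. We also answer it affirmatively, for every $n$, for regular algebraic forms over $\Q$.
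\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a global field and $\pi$ a cuspidal automorphic representation of $\GL_d(\A_F)$. For almost all places $v$, the component $\pi_v$ is described by a multiset $H(\pi_v)$ of $d$ nonzero complex numbers, its Hecke eigenvalues. These multisets determine $\pi$, cf.\ \cite{JS}. Prasad and Raghunathan \cite{PR} studied what happens when equality of the multisets is weakened to inclusion.

\medskip
\noindent{\bf Definition} (\cite{PR}){\bf :} We write $\pi_1\preceq\pi_2$ if $H(\pi_{1,v})\subset H(\pi_{2,v})$ for almost all $v$. For representations $W,V$ of a group, $W\preceq V$ means that the characteristic polynomial of each element on $W$ divides its characteristic polynomial on $V$.
\medskip

Let $\pi_1,\pi_2$ be cuspidal on $\GL_n(\A_F)$ and $\GL_{n+2}(\A_F)$. Call them a \emph{symmetric power pair} if there are a Hecke character $\chi$ and a cuspidal $\pi$ on $\GL_2(\A_F)$, with central character $\omega$, such that at almost all places
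\[\pi_1=\chi\omega\otimes\Sym^{n-1}(\pi),\qquad \pi_2=\chi\otimes\Sym^{n+1}(\pi).\]

\begin{question}[\cite{PR}]\label{q}
If $\pi_1\preceq\pi_2$, is $(\pi_1,\pi_2)$ a symmetric power pair?
\end{question}

Over number fields, Prasad and Raghunathan answer yes for $n=1,2$. They do so for $n=3$ assuming the automorphy of $\Lambda^2$ on $\GL_5$ and of $\Sym^6$ on $\GL_2$. They also observe that $C\preceq P$ when $C$ is a cuspidal and $P$ a principal series representation of $\GL_2(\F_q)$ with the same central character. This gives counterexamples under the strong Artin conjecture, and an unconditional one for $n=4$ through \cite{Ca}. Finally, they treat the group theoretic question for reductive groups with non-abelian identity component.

Their work leaves open which counterexamples exist. It also leaves open their expectation that, over number fields, a regular infinitesimal character or a Steinberg component forces a positive answer. A companion question on abelian varieties was settled in \cite{KL}, but we know of no later work on Question \ref{q}.

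We determine all pairs for all groups. Two families of subgroups of $\GL_n(\C)\times\GL_{n+2}(\C)$ appear. The first is
\[\cS_n=\{(z\det(h)\,\Sym^{n-1}h,\ z\,\Sym^{n+1}h):\ z\in\C^\times,\ h\in\GL_2(\C)\}.\]
For the second, let $q=n+1$ be a prime power and $\Phi$ a group of automorphisms of $\F_q$ of odd order. Let $C$ be an irreducible cuspidal and $P$ an irreducible principal series representation of $\GL_2(\F_q)$, both $\Phi$-invariant, with the same central character $\omega$. Each has exactly one extension to $\GL_2(\F_q)\rtimes\Phi$ that is isomorphic to its dual twisted by $\omega\circ\det$ (section \ref{ex}). Call these extensions $\tilde C,\tilde P$. Let $\cG(C,P,\Phi)$ be the group generated by the image of $(\tilde C,\tilde P)$ and the scalars $(z,z)$.

\begin{thm}\label{main}
Let $W,V$ be irreducible complex representations of a group $\Gamma$, of dimensions $n\ge1$ and $n+2$. Then $W\preceq V$ if and only if, in suitable bases, one of the following holds.
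\begin{enumerate}
\item[(a)] The image of $\Gamma$ lies in $\cS_n$.
\item[(b)] The integer $q=n+1\geq5$ is a prime power, the image of $\Gamma$ lies in a group $\cG(C,P,\Phi)$, and modulo scalars it is $\PSL_2(\F_q)\rtimes\Phi$ or $\PGL_2(\F_q)\rtimes\Phi$.
\end{enumerate}
\end{thm}

The examples with $\Phi\neq1$ are not in \cite{PR}; the smallest has $q=27$. For a finite group, (a) is possible only for $n\le4$, and $\SL_2(\F_5)$ realizes these values. So \emph{some finite group has a pair of dimensions $(n,n+2)$ exactly when $n+1$ is a prime power.}

\begin{thm}\label{ff}
Let $F$ be a function field and $\pi_1\preceq\pi_2$. Then either $(\pi_1,\pi_2)$ is a symmetric power pair, or a common twist of it corresponds to a pair of Galois representations with finite image as in Theorem \ref{main}(b).

Consequently, Question \ref{q} has an affirmative answer over all function fields if and only if $n+1$ is not a prime power $\geq5$. The answer is affirmative for every $n$ if $\pi_1$ or $\pi_2$ has a twist of the Steinberg representation as a local component.
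\end{thm}

\begin{thm}\label{nf}
Let $F$ be totally real and $\pi_1\preceq\pi_2$, with $\pi_2$ regular algebraic. Then $\pi_1$ is regular algebraic. For a set of primes $\ell$ of positive density, their suitably normalized $\ell$-adic representations are
\begin{equation}\label{sym}
\rho_1=\chi\det r\otimes\Sym^{n-1}r,\qquad \rho_2=\chi\otimes\Sym^{n+1}r
\end{equation}
for a two dimensional Galois representation $r$ and a character $\chi$. Moreover, $(\pi_1,\pi_2)$ is a symmetric power pair in each of the following cases:
\begin{enumerate}
\item $F=\Q$ and $n$ is arbitrary;
\item $n=3$ and $F$ is any totally real field.
\end{enumerate}
\end{thm}

\begin{remark}
No conjecture is assumed in these theorems. Theorems \ref{main} and \ref{ff} use the classification of finite simple groups; Theorem \ref{nf} does not. We do not settle Question \ref{q} for arbitrary cusp forms over number fields, where even the case $n=3$ remains conditional. Theorem \ref{main}, applied to the conjectural Langlands group, says what the answer should be. For $F\ne\Q$ and $n\geq4$ in Theorem \ref{nf}, we do not prove that $r$ is automorphic.
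\end{remark}

Sections \ref{pre} and \ref{res} deduce Theorems \ref{ff} and \ref{nf} from Theorem \ref{main}. The remaining sections prove Theorem \ref{main} and involve no automorphic forms. Their starting point is that the character of $V-W$ is bounded by $2$ on a compact group, so that it has at most four constituents on every closed subgroup.

\section{Preliminaries}\label{pre}

In this section and the next, $\pi_1\preceq\pi_2$ are as in Question \ref{q}, with central characters $\omega_1,\omega_2$, and $\delta=\omega_2/\omega_1$.

\begin{lemma}\label{dual}
We have $\pi_i\cong\pi_i^\vee\otimes\delta$ for $i=1,2$.
\end{lemma}
\begin{proof}
The two elements of $H(\pi_{2,v})-H(\pi_{1,v})$ have product $\delta_v$, so $x\mapsto\delta_v/x$ interchanges them. Hence $\pi_2\boxplus(\pi_1^\vee\otimes\delta)$ and $(\pi_2^\vee\otimes\delta)\boxplus\pi_1$ have the same Hecke eigenvalues almost everywhere. By \cite{JS} they have the same cuspidal summands.
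\end{proof}

\begin{lemma}\label{inf}
Let $F$ be totally real and $v$ a real place. The infinitesimal character of $\pi_{1,v}$, viewed as a multiset of complex numbers, is contained in that of $\pi_{2,v}$.
\end{lemma}
\begin{proof}
We use the identity of Hecke eigenvalues from \cite[\S2]{PR}:
\begin{equation}\label{id}
\pi_2\otimes\pi_1+\delta=\Lambda^2(\pi_2)+\Sym^2(\pi_1).
\end{equation}
By \cite[Theorem 3.5]{Sh}, the partial $L$-function of each term satisfies a functional equation with factor $\prod_{v\in S}\gamma_v(s)$, for a large finite set $S$. For finite $v$, $\gamma_v$ is a nonzero rational function of $q_v^{-s}$. For real $v$, it is the $\gamma$-factor of the corresponding representation of the Weil group. So the products of the $\gamma$-factors of the two sides of \eqref{id} agree.

Let $(a_i)$ and $(b_i)$ list the infinitesimal characters of the two sides at all real places together, and put $\psi=\Gamma'/\Gamma$. Let $t={\rm Im}\,s\to+\infty$ on a vertical line. By the reflection and duplication formulas, the logarithmic derivative of the archimedean factors on the left is a constant minus $\sum\psi(s+a_i)$, up to $O(e^{-t})$; similarly on the right. On a line far to the right, the finite places contribute almost periodic functions of $t$.

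Thus $\sum\psi(s+a_i)-\sum\psi(s+b_i)$ is almost periodic up to $O(e^{-t})$. It tends to $0$, so it is $O(e^{-t})$. Comparing $s+1$ with $s$, the rational function $\sum(s+a_i)^{-1}-\sum(s+b_i)^{-1}$ is $O(e^{-t})$, hence zero. So the two lists agree.

Now twist $\pi_1$ and $\pi_2$ by a Hecke character with archimedean exponents $it_v$. This shifts the $v$-part of both lists by $2it_v$. By the unit theorem, the real numbers $t_v$ can be taken arbitrarily far apart. Hence the lists agree place by place.

Let $a=\sum_{j=1}^km_j[x_j]\in\Z[\C]$, with all $m_j\neq0$, be the infinitesimal character of $\pi_{2,v}$ minus that of $\pi_{1,v}$. Order the terms lexicographically, $x_1>\dots>x_k$. If $d$ is the exponent of $\delta_v$, we have proved
\[a^2-\textstyle\sum m_j[2x_j]=2[d].\]
If $k=1$, then $m_1=2$. If $k\ge2$, the coefficients of $[2x_1]$ and $[x_1+x_2]$ on the left are $m_1^2-m_1$ and $2m_1m_2$. So $d=x_1+x_2$ and $m_1=m_2=1$. Symmetrically $d=x_{k-1}+x_k$, so $k=2$. In both cases all $m_j$ are positive.
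\end{proof}

Fix an isomorphism $\overline{\Q}_\ell\cong\C$ for each prime $\ell\neq{\rm char}\,F$, and let $G_F$ be the absolute Galois group.

\begin{lemma}\label{lift}
Let $(\rho_1,\rho_2):G_F\to\cS_n(\overline\Q_\ell)$ be continuous and unramified almost everywhere. Then \eqref{sym} holds with $r,\chi$ continuous and unramified almost everywhere, and with $\det r$ of finite order.
\end{lemma}
\begin{proof}
The quotient of $\cS_n$ by the scalars is $\PGL_2$. By Tate's theorem $H^2(G_F,\Q/\Z)=0$ \cite[\S6]{Se}, the resulting projective representation lifts to some $r$ with values in $\mu_{2^k}\SL_2$. This defines $\chi$. The image of $r$ has a torsion-free open normal subgroup. Almost all inertia groups map to finite subgroups of it, and so map trivially.
\end{proof}

\section{The automorphic results}\label{res}

\begin{proof}[Proof of Theorem \ref{ff}]
Twist so that $\omega_2$ has finite order. Lemma \ref{dual} gives $\delta^{n+2}=\omega_2^2$, so $\omega_1$ has finite order too. By Lafforgue \cite{La}, cuspidal representations with central character of finite order correspond bijectively to irreducible $\ell$-adic representations, unramified almost everywhere, with determinant of finite order. The bijection is compatible with the local correspondences.

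Let $\rho_i$ correspond to $\pi_i$. By Chebotarev's theorem, $\rho_1\preceq\rho_2$. In case (a) of Theorem \ref{main}, Lemma \ref{lift} gives $r$. It is irreducible since $\rho_2$ is, so it corresponds to a cusp form $\pi$, and we have a symmetric power pair. In case (b), the projective image and the determinants are finite, so the image is finite. This rules out a Steinberg component.

Conversely, let $q=n+1\geq5$ be a prime power. Choose a function field having a Galois extension with group $\GL_2(\F_q)$. A pair $C\preceq P$ then gives cusp forms $\pi_1\preceq\pi_2$. They are not a symmetric power pair, because $\PGL_2(\F_q)$ does not embed in $\PGL_2(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
At each real place, the infinitesimal character of $\pi_2$ consists of distinct elements of $\frac{n+1}2+\Z$. By Lemma \ref{inf}, $\pi_1$ is regular algebraic. By Lemma \ref{dual}, both are essentially self-dual. They are therefore polarizable, the sign condition being automatic by \cite{Pa}.

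So they have $\ell$-adic representations $\rho_1,\rho_2$, which are de Rham with distinct Hodge--Tate weights (see \cite[\S1]{PT}). We normalize both so that the Frobenius eigenvalues are $q_v^{(n+1)/2}H(\pi_{i,v})$. Then $\rho_1\preceq\rho_2$.

By \cite[Theorem 1.7]{PT}, there is a CM field $M_i$ such that $\rho_i$ is irreducible at the conjugation-invariant primes of $M_i$ above a density one set of $\ell$. Using the compositum $M_1M_2$, we get a set of primes $\ell\ge5$ of positive density for which both are irreducible. The projective image of $\rho_2$ is infinite, as its weights are distinct. Proposition \ref{infinite} below and Lemma \ref{lift} now give \eqref{sym}.

(1) Let $F=\Q$. The representation $r\otimes r^\vee$ is contained in $\rho_2\otimes\rho_2^\vee$, so it is de Rham. By \cite{DM}, a factor of a de Rham tensor product is de Rham up to a twist. Every character of $G_{\Q_\ell}$ agrees on inertia with a global character unramified outside $\ell$. So, after twisting, we may take $r$ to be de Rham, and then $\chi$ is de Rham as well. The weights of $r$ are distinct because those of $\rho_2$ are.

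By \cite{CL}, complex conjugation has trace $0$ or $\pm1$ on $\rho_2$. It is therefore not scalar, and $r$ is odd. By \cite[Theorem 1.0.4]{Pan}, for $\ell\geq5$ an irreducible odd two dimensional representation of $G_\Q$, unramified almost everywhere and de Rham with distinct weights, comes from a cuspidal eigenform up to a twist. This gives $\pi$, and $\chi$ comes from a Hecke character.

(2) Let $n=3$. By \eqref{sym}, at almost all $v$ we have
\[H(\pi_{1,v})=c\,\{u,1,u^{-1}\},\qquad H(\pi_{2,v})=c\,\{u^2,u,1,u^{-1},u^{-2}\}.\]
Here $c^3=\omega_{1,v}$ and $c^2=\delta_v$, so twisting by $\delta/\omega_1$ makes $c=1$. Then $\pi_1$ is self-dual with trivial central character. By \cite{Ra}, $\pi_1=\omega^{-1}\Sym^2(\pi)$ for a cusp form $\pi$ on $\GL_2(\A_F)$. The displayed formulas give $\pi_2=\omega^{-2}\Sym^4(\pi)$.
\end{proof}

\section{Examples from $\GL_2(\F_q)$}\label{ex}

Let $C,P,\Phi$ be as in the introduction. Let $\F_{q_0}$ be the fixed field of $\Phi$, and extend $\delta_0=\omega\circ\det$ trivially to $\Phi$.

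Suppose $U$ is an irreducible $\Phi$-invariant representation of a $\Phi$-stable subgroup of $\GL_2(\F_q)$, with $U\cong U^\vee\otimes\delta_0$. As $\Phi$ is cyclic, $U$ has an extension $U'$ to the semidirect product. Then $U'^\vee\otimes\delta_0\cong U'\otimes\kappa$ for a character $\kappa$ of $\Phi$. Twisting $U'$ by $\eta$ replaces $\kappa$ by $\kappa\eta^{-2}$. Since $|\Phi|$ is odd, exactly one extension has $\kappa=1$. This defines $\tilde C$ and $\tilde P$.

The relation $\preceq$ clearly holds on $\cS_n$, so the next proposition completes the ``if'' part of Theorem \ref{main}. The case $\Phi=1$ is in \cite[\S5]{PR}. The general case is suggested by Shintani descent \cite{Shi}.

\begin{prop}
We have $\tilde C\preceq\tilde P$.
\end{prop}
\begin{proof}
Let $B$ be the upper triangular subgroup. Let $T=(\F_{q_0^2}\otimes_{\F_{q_0}}\F_q)^\times=\F_{q^2}^\times$ be a non-split torus defined over $\F_{q_0}$.

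Let $\varphi\in\Phi$ have fixed field $\F_{q_1}$. The norm map from $\varphi$-conjugacy classes of $\GL_2(\F_q)$ to conjugacy classes of $\GL_2(\F_{q_1})$ is injective \cite{Shi}. Every class is the norm of an element of $B$ or $T$, since norms and traces of finite fields are onto. So every element of $\GL_2(\F_q)\rtimes\Phi$ is conjugate into $B\rtimes\Phi$ or $T\rtimes\Phi$. It is enough to embed $\tilde C$ in $\tilde P$ on each of these two groups.

The restriction $C|_B$ is irreducible, and $P|_B$ is the sum of $C|_B$ and two characters trivial on the unipotent radical. The summand $C|_B$ of $\tilde P$ is stable under $B\rtimes\Phi$ and is isomorphic to its own twisted dual. By the uniqueness above, it is $\tilde C|_{B\rtimes\Phi}$.

On $T$, the representation $P$ is the sum of all characters $\mu$ extending $\omega$, each once, and $C$ is the sum of all but two of them. In $\tilde P$ or in $\tilde C$, the stabilizer $\Phi_\mu$ acts on the $\mu$-line by some character $\kappa_\mu$. A Weyl element of $T$ in $\GL_2(\F_{q_0})$ commutes with $\Phi$, so $\kappa_{\mu^q}=\kappa_\mu$. As $\mu^{-1}\delta_0=\mu^q$, duality gives $\kappa_{\mu^q}=\kappa_\mu^{-1}$. Hence $\kappa_\mu=1$. Both restrictions to $T\rtimes\Phi$ are therefore sums, over orbits of $\mu$, of the representations induced from the character $\mu\otimes1$ of $T\rtimes\Phi_\mu$. The embedding follows.
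\end{proof}

\section{Compact groups}

We turn to the ``only if'' part of Theorem \ref{main}. Take the Zariski closure of the group generated by the image of $\Gamma$ and the scalars. It is reductive, and $W\preceq V$ holds on it, divisibility being a closed condition. The character $\delta=\det V/\det W$ sends $(z,z)$ to $z^2$, so the closure is the product of the scalars and $\ker\delta$.

The groups in Theorem \ref{main} are Zariski closed and contain the scalars. We may thus replace $\Gamma$ by a maximal compact subgroup $G$ of $\ker\delta$. From now on $G\subset\GL(W)\times\GL(V)$ is compact, contains $Z=\{\pm1\}$, and has $\delta=1$. An element that is scalar on $V$ lies in $Z$.

Let $A$ be the character of $V$ minus that of $W$. For each $g\in G$ there is an $\alpha$ with $|\alpha|=1$ and
\[A(g^k)=\alpha^k+\alpha^{-k}\qquad(k\in\Z).\]
In particular $A$ is real, so $V$ and $W$ are self-dual. Call $g$ \emph{regular} if $\alpha\ne\pm1$. For a closed subgroup $H$, put $m(H)=\langle A,A\rangle_H$. Then $m(G)=2$. Also $m(H)\le4$, with equality exactly when $H$ has no regular element. Call $H$ \emph{split}, with character $\lambda$, if $A|_H=\lambda+\lambda^{-1}$ for a linear character $\lambda$.

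\begin{lemma}\label{basic}
Let $H$ be a closed subgroup of $G$.
\begin{enumerate}
\item If $A|_H$ is a character, it is that of a homomorphism $H\to\SU(2)$.
\item If $H$ is abelian and not split, then $A|_H=\mu_1+\mu_2+\mu_3-\mu_4$ with distinct linear characters $\mu_i$.
\item If $H$ is topologically cyclic, or finite of odd order, it is split.
\item Let $R$ be a split normal subgroup of $H$ whose character $\lambda$ is fixed by $H$ and has $\lambda^2\neq1$. Then $H$ is split, with a character extending $\lambda$. In particular, centralizers of regular elements are split.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The determinant is $(A(g)^2-A(g^2))/2=1$.

(2) The coefficients of $A|_H$ have sum $2$, and their squares have sum at most $4$.

(3) The cyclic case follows from $W\preceq V$. If $|H|$ is odd, then $A|_H=a+\sum c_\theta(\theta+\bar\theta)$ with non-real $\theta$ of odd degree. So $a$ is even. As $m(H)\le4$, either $A=2$, or $a=0$ and there is a single $\theta$, which is linear.

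(4) Write $A|_H=A_\lambda+\bar A_\lambda+A'$, collecting the constituents lying over $\lambda$, over $\lambda^{-1}$, and over neither. The three parts have degrees $1,1,0$. Since $R$ contains a regular element, $m(H)\leq3$. So $A_\lambda$ has norm $1$ and is a linear character. Then $A'$ has degree $0$ and norm at most $1$, so it vanishes.
\end{proof}

\begin{lemma}\label{cliff}
Let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item If $V|_N$ and $W|_N$ share a constituent, then $A|_N$ is a faithful character, and the characters of both are rational multiples of it. Otherwise both are multiplicity free, with $m(N)$ constituents in all.
\item If $N$ is split, then $N\subset Z$.
\item If $N$ contains a regular element, then $C_G(N)=Z$.
\item If $n\geq2$ and $N$ is abelian, then $N\subset Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Clifford's theorem, each restriction is a multiple of the sum over one $G$-orbit of irreducibles. Together with $m(N)\le4$, this gives (1).

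In (2), $A|_N$ is a character, so we are in the first case of (1). If $\lambda^2=1$, then $N$ acts by scalars. Otherwise the stabilizer $G_0$ of $\lambda$ has index $2$, and it is split by Lemma \ref{basic}(4). By (1), $V|_{G_0}$ is a sum of linear characters. Then $\dim V\le2$, which is false.

Part (3) follows from (2) and Lemma \ref{basic}(4). In (4), if $N$ is not split, then (1) and Lemma \ref{basic}(2) give $W|_N=\mu_4$, so $n=1$.
\end{proof}

The Weyl group argument in the next proof is from \cite[\S6]{PR}.

\begin{prop}\label{infinite}
If $n=1$ or $G$ is infinite, then Theorem \ref{main}(a) holds.
\end{prop}
\begin{proof}
If $n=1$, then $V\otimes W$ is self-dual of dimension $3$ and determinant $1$. So it takes values in $\SO(3)$, as required.

Let $n\ge2$ and $G^0\neq1$. By Lemma \ref{cliff}(4), $G^0$ is semisimple. A maximal torus is split, and its character $\lambda$ is nontrivial by Lemma \ref{cliff}(2). The Weyl group preserves $\{\lambda,\lambda^{-1}\}$. The reflection representations of the simple factors are irreducible and inequivalent, so $\lambda$ is a weight of a single factor, of rank one. Thus $A|_{G^0}=\Sym^k-\Sym^{k-2}$ for that factor, with $k\ge1$.

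By Lemma \ref{cliff}(1), either $k=1$ and $V|_{G^0},W|_{G^0}$ are multiples of $\Sym^1$, or they equal $\Sym^k,\Sym^{k-2}$. In both cases $G^0$ is $\SU(2)$ or $\SO(3)$, and has no outer automorphisms. By Lemma \ref{cliff}(3), $G=G^0Z$. So $V|_{G^0}$ is irreducible, $k=n+1$, and (a) holds.
\end{proof}

\begin{prop}\label{solv}
Suppose $G$ is finite, $n\geq2$, and $G/Z$ has a nontrivial abelian normal subgroup. Then $n=2$, $G/Z\cong S_4$, and Theorem \ref{main}(a) holds.
\end{prop}
\begin{proof}
Let $N/Z$ be an abelian minimal normal subgroup. By Lemma \ref{cliff}(4), $N$ has centre $Z$, so it is an extraspecial $2$-group. Both $V|_N$ and $W|_N$ are multiples of its unique irreducible representation that is nontrivial on $Z$. So $A|_N$ is the character of that representation, and $N\cong Q_8$.

By Lemma \ref{cliff}(3), $G/Z\subset\Aut(Q_8)=S_4$. Since $n^2+(n+2)^2\le|G/Z|$, we get $n=2$ and $G/Z=S_4$. The representation $W$ is faithful. It is symplectic, being self-dual and irreducible on $Q_8$. So $G\subset\SL(W)$ is the binary octahedral group, whose only irreducible representation of dimension $4$ is $\Sym^3W$.
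\end{proof}

\begin{cor}\label{sub}
Let $H\subset G$ be finite and solvable, with a normal Sylow $2$-subgroup, and let $m(H)\le2$. Then $A|_H$ is either a character, or an irreducible character of degree $3$ minus a linear one. If $H$ is a $2$-group, $A|_H$ is a character.
\end{cor}
\begin{proof}
If $A|_H$ is not a character, it is a difference $V'-W'$ of irreducibles, and $W'\preceq V'$. Apply Proposition \ref{solv} to this pair. Since $S_4$ has no normal Sylow $2$-subgroup, $\dim W'=1$.
\end{proof}

\section{Finite groups}

It remains to treat the case where $G$ is finite, $n\ge2$, and $G/Z$ has no nontrivial abelian normal subgroup. We assume this throughout the section.

\begin{lemma}\label{L}
There is a normal quasi-simple subgroup $L$ of $G$ with $C_G(L)=Z$. The restrictions $V|_L$ and $W|_L$ are multiplicity free, have no common constituent, and have no trivial constituent.
\end{lemma}
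\begin{proof}
A minimal normal subgroup of $G/Z$ gives a normal subgroup $E=L_1\cdots L_k$ of $G$, where the $L_i$ are commuting conjugate quasi-simple groups. Suppose $k\geq2$.

We first show that $A=2$ on every $L_i$. By conjugacy it suffices to do so for one of them. If $L_1$ has a regular element, then $L_2$ is split and perfect, so $A=2$ on it. Otherwise $m(L_1)=4$, so $A|_{L_1}$ is $2$ or a signed sum of four distinct irreducibles. In the latter case write $A|_E=\sum c_j\theta_j\otimes\theta_j'$, with $\theta_j$ irreducible on $L_1$ and $\theta_j'$ irreducible on $L_2\cdots L_k$. Since $\sum c_j^2\le4$, all $\theta_j'$ are linear, hence trivial. So again $A=2$ on $L_2$.

Next let $g$ centralize $L_1$. On $L_1\times\langle g\rangle$ write $A=A_0+A_1$, where $A_0$ collects the constituents trivial on $L_1$. Then $A_0$ has degree $2$ and norm at least $2$, and $A_1$ vanishes on $L_1$. If $A_1\ne0$, it follows that $A_1=\theta\otimes(\mu-\mu')$ with $\theta\neq1$ irreducible and $\mu\ne\mu'$, and that $A=\pm2$ on this group. Then $\theta$ takes only two values, so it is constant off its kernel. This forces $|L_1/\ker\theta|=2$, which is impossible. So $A(hg)=A(g)$ for $h\in L_1$, and likewise for each $L_i$. Hence $A=2$ on $E$, contrary to Lemma \ref{cliff}(2).

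Thus $k=1$; put $L=E$. Suppose $V|_L$ and $W|_L$ share a constituent. Then $L\subset\SU(2)$, so $L=\SL_2(\F_5)$. The outer automorphism moves $A|_L$, so $G=L$ by Lemma \ref{cliff}(3). But then $V$ is reducible. So the second case of Lemma \ref{cliff}(1) holds. A trivial constituent would force $V$ or $W$ to have dimension one. Finally, $C_G(L)$ acts by scalars on each constituent, so it is abelian and equals $Z$.
\end{proof}

Put $S=L/Z(L)$; here $|Z(L)|\le2$. Each of $V|_L,W|_L$ is the sum of one $G$-orbit of characters. This excludes three small groups, whose faithful irreducible characters have the following degrees \cite{At}:
\[
\begin{array}{ll}
2.A_7:&4,4,14,14,20,20,36;\\
2.\PSL_3(4):&10,10,28,28,36,64,70,90;\\
2.\Sz(8):&40,40,40,56,56,56,64,104.
\end{array}
\]
In no row do two sums of equal entries differ by $2$. So $L$ is none of these groups.

\subsection*{Tools}

The next lemma computes $m(H)$ when only the prime $2$ is involved. Its proof adapts Quillen's conical contraction \cite{Qu} and the cancellation of chains used by Kn\"orr and Robinson \cite{KR}. Let $X(H)$ be the set of pairs $(R,\lambda)$, where $R$ is a split $2$-subgroup of $H$ with character $\lambda$ and $\lambda^2\ne1$. Order it by inclusion and restriction.

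\begin{lemma}\label{euler}
Suppose $H\subset G$ has no regular element of odd order. Then $4-m(H)$ is the number of $H$-orbits of maximal elements of $X(H)$. In particular, $m(Q)\le m(H)$ for a Sylow $2$-subgroup $Q$ of $H$.
\end{lemma}
\begin{proof}
For $x=(R,\lambda)$, the stabilizer $H_x$ is split, with a character $\lambda_x$ extending $\lambda$. Let $\sigma=(x_0<\dots<x_k)$ be a chain, with $x_i=(R_i,\lambda_i)$. Its stabilizer $H_\sigma$ contains $R_0$. The $\lambda_{x_i}$ agree on $R_0$, so they restrict to one character $\lambda_\sigma$ of $H_\sigma$, and $\lambda_\sigma^2\neq1$. Therefore
\begin{equation}\label{count}
\sum_\sigma(-1)^k\sum_{g\in H_\sigma}\bigl(1-\lambda_\sigma(g)^2\bigr)=|H|\sum_{\sigma\bmod H}(-1)^k .
\end{equation}

Only regular $g$ contribute on the left. Fix such a $g$, with $2$-part $g_2$, and one of its two values $\alpha$. The chains fixed by $g$ with $\lambda_\sigma(g)=\alpha$ are the chains of the poset
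\[Y=\{x:\ g\in H_x,\ \lambda_x(g)=\alpha\}.\]
By hypothesis each $\lambda_x$ is trivial on elements of odd order. So $y_0=(\langle g_2\rangle,\ g_2\mapsto\alpha)$ lies in $Y$. The map $x\mapsto x'=(R\langle g_2\rangle,\lambda_x)$ preserves $Y$ and its order, and $x\le x'\geq y_0$. Hence $Y$ is contractible, with Euler characteristic $1$. The left side of \eqref{count} is thus
\[\sum_g(2-\alpha^2-\alpha^{-2})=\sum_g(4-A(g)^2)=|H|(4-m(H)).\]

For the right side, let $D\supset R_0$ be a Sylow $2$-subgroup of $H_\sigma$. Normalizers grow in $2$-groups, so $D=R_0$ exactly when $\sigma$ is a single maximal element. Otherwise let $i$ be the largest index with $D\not\subset R_i$, and put $y=(R_iD,\lambda_{x_i})$. Then $x_i<y$, and $y\le x_{i+1}$ if $i<k$. Insert $y$ in $\sigma$ if it is absent, and delete it if it is present.

An element that fixes $x_i$ and normalizes $D$ also fixes $y$. So $D$ is still a Sylow subgroup of the stabilizer of the new chain, and repeating the operation returns $\sigma$. We obtain a sign-reversing involution on the remaining orbits of chains. This proves the formula.

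Finally, every orbit of maximal elements of $X(H)$ contains a maximal element of $X(Q)$. So $4-m(H)\le4-m(Q)$.
\end{proof}

We recall some facts on the principal $\ell$-block of a group with a nontrivial cyclic Sylow $\ell$-subgroup \cite[Chapter VII]{Fe}. The vertices of its Brauer tree are the non-exceptional irreducible characters and the sum of the exceptional ones. The exceptional characters agree on $\ell$-regular elements. The projective indecomposable characters are the sums of two adjacent vertices. So each vertex is constant, equal to $\pm1$, on $\ell$-singular elements. Each vertex is afforded by a syzygy of the trivial lattice \cite{Gr}, and so is fixed by all automorphisms of the group.

\begin{lemma}\label{tree}
Suppose $L=S$ has a nontrivial cyclic Sylow $\ell$-subgroup, and $A=2$ on its $\ell$-singular elements. Then $V|_L$ and $W|_L$ are vertices of the principal Brauer tree, with values $1$ and $-1$ respectively on $\ell$-singular elements. In particular $\ell\mid n+1$.
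\end{lemma}
\begin{proof}
The virtual character $A|_L-2$ vanishes on $\ell$-singular elements, so it is a combination of projective characters. Hence so is its principal block part. That part is $\epsilon V|_L-\epsilon'W|_L-2$ with $\epsilon,\epsilon'\in\{0,1\}$. By Lemma \ref{L}, each of $V|_L,W|_L$ that appears is a sum of vertices. Being one $G$-orbit, it is a single vertex. Now evaluate at an element of order $\ell$.
\end{proof}

A subgroup $K$ of a Sylow $p$-subgroup $D$ is \emph{strongly closed} if every element of $D$ that is conjugate to an element of $K$ lies in $K$. We use the classification of such subgroups in the following form.

\begin{thm}[Foote \cite{Fo}, Flores--Foote \cite{FF}]\label{sc}
Let $D$ be a Sylow $p$-subgroup of a non-abelian finite simple group $S$, and let $K$ be strongly closed with $1\neq K\neq D$.
\begin{enumerate}
\item If $p=2$, then $S$ is $\PSU_3(2^a)$ or $\Sz(2^a)$ and $K=Z(D)$. So $D/K$ is elementary abelian of rank at least $3$.
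\item If $p$ is odd, then $K$ lies in the Frattini subgroup of $D$.
\end{enumerate}
\end{thm}

Part (2) is read off from the list in \cite{FF}. In each entry, either $D$ is homocyclic abelian and $K=\Omega_i(D)$, or $K\subset[D,D]$.

\begin{lemma}\label{list}
Let $S$ be a non-abelian finite simple group with a cyclic Sylow $p$-subgroup $D$, where $p$ is odd and $|N_S(D)/C_S(D)|=2$. Then $S$ is $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$, $\Sz(q)$, ${}^2G_2(q)$, $J_1$ or $J_3$.
\end{lemma}
\begin{proof}
An element $y$ of order $p$ is conjugate to none of its powers other than $y^{\pm1}$. For the sporadic groups and the Tits group, the assertion is read from \cite{At}. For $A_m$ we need $p\le m<2p$. The quotient $N_S(D)/C_S(D)$ has order $p-1$ if $m\ge p+2$, and $(p-1)/2$ otherwise. This leaves $A_5=\PSL_2(5)$ and $A_6=\PSL_2(9)$.

Let $S$ be of Lie type over $\F_q$ and not in the list. Then $p\nmid q$. Also $S$ contains two commuting subgroups of type $A_1$ over extensions of $\F_q$. As $D$ is cyclic, $p\nmid q^2-1$. So $y$ lifts to an element of order $p$ of the simply connected group. There, semisimple elements conjugate in the algebraic group are conjugate in the finite group.

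Since the Frobenius map fixes $y$, it is conjugate to $y^q$ in the untwisted types, and to $y^{-q}$ in types ${}^2A$ and ${}^2E_6$. In type ${}^2F_4$, the square of the Steinberg map shows that $y$ is conjugate to $y^q$. Each case contradicts $p\nmid q^2-1$.

In type ${}^3D_4$, $y$ is conjugate to $y^{q^3}$, so $p\mid q^2\pm q+1$. But this group contains $(\Z/(q^2\pm q+1))^2$. In type ${}^2D_m$ with $m\geq4$, $y$ is conjugate to $y^{q^2}$, so $p\mid q^2+1$. Then $y$ can be chosen in the subgroup of type $B_{m-1}(q)$, where it is conjugate to $y^q$.
\end{proof}

\subsection*{Identification of the simple group}

\begin{prop}\label{odd}
If $L$ has a regular element of odd order, then $S\cong\PSL_2(q)$ for some $q$.
\end{prop}
\begin{proof}
Let $p$ be any odd prime such that $L$ has a regular $p$-element. A Sylow $p$-subgroup $D$ is split, with character $\lambda\neq1$. The kernel $K=\{g\in D:A(g)=2\}$ is strongly closed, and $D/K$ is cyclic. By Theorem \ref{sc}, $D$ is cyclic. The $p'$-group $N_S(D)/C_S(D)$ acts faithfully on $D/K$ and preserves $\{\lambda^{\pm1}\}$. It is nontrivial by Burnside's transfer theorem, so it has order $2$. Hence $S$ is in the list of Lemma \ref{list}.

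Suppose $S$ is not isomorphic to any $\PSL_2(q)$. The only possible double covers are $2.\PSL_3(4)$ and $2.\Sz(8)$, already excluded. So $L=S$.

Each subgroup $T$ named below is a cyclic Hall subgroup of odd order, is the centralizer of each of its nontrivial elements, and has $|N_S(T)/T|\geq3$. By the first paragraph, $A=2$ on $T$. So Lemma \ref{tree} applies to every prime dividing $|T|$. In particular, the constituents of $A|_L$ have degree prime to $|T|$. We take the character degrees from \cite{SF,Su,Wa,At}.

\smallskip
\noindent{\bf The group $\PSL_3(q)$, $q\geq3$:} Take $|T|=(q^2+q+1)/(3,q-1)$. The nontrivial vertices have degrees $q(q+1)$, $q^3$ and a multiple of $(q-1)^2(q+1)$, with signs $-,+,-$. So $n+2=q^3$ and $q+1\mid n$. Then $q+1\mid3$, which is false.

\smallskip
\noindent{\bf The group $\PSU_3(q)$, $q\geq3$:} Take $|T|=(q^2-q+1)/(3,q+1)$. The nontrivial vertices have degrees $q(q-1)$, $q^3$ and a multiple of $(q+1)^2(q-1)$, with signs $-,-,+$. So $n+2\geq(q+1)^2(q-1)>q^3+2\geq n+2$, a contradiction.

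\smallskip
\noindent{\bf The group $\Sz(q)$, $q=2s^2\geq8$:} Take $|T|=q\pm2s+1$. The nontrivial degrees prime to both orders are $q^2$ and $s(q-1)$, the latter occurring twice. No two of $q^2$, $s(q-1)$, $2s(q-1)$ differ by $2$.

\smallskip
\noindent{\bf The remaining groups:} For ${}^2G_2(q)$ with $q=3s^2\geq27$, take $|T|=q\pm3s+1$; the surviving degrees are $q^3$ and $s(q^2-1)$. For $J_1$, take $|T|=7,11,19$; only $120$ survives. For $J_3$, take $|T|=17,19$; only $324$, $1215$, $1920$ survive. In each case $3$ would divide both $n$ and $n+2$.
\end{proof}

\begin{prop}\label{even}
If $L$ has no regular element of odd order, then $S\cong\PSL_2(q)$ for some $q$.
\end{prop}
\begin{proof}
Let $Q$ be a Sylow $2$-subgroup of $L$. Since $L$ is perfect, transfer gives $Z(L)\subset[Q,Q]$.

Suppose first that $A|_Q$ is a character. Its kernel $K=\{g\in Q:A(g)=2\}$ is proper, since otherwise $A=2$ on $L$. The group $Q/K\subset\SU(2)$ is cyclic or generalized quaternion, so it has at most two generators. The image of $K$ in $S$ is strongly closed. It is not a Sylow subgroup, because $Z(L)\subset[Q,Q]$. By Theorem \ref{sc} it is trivial, so $K=1$.

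By the theorems of Burnside, Brauer--Suzuki and Gorenstein--Walter \cite{BS,GW}, a quasi-simple group with centre of order at most $2$ and such a Sylow $2$-subgroup is $\SL_2(\F_q)$ or $2.A_7$. The latter was excluded, so we are done in this case.

By Lemma \ref{euler} and Corollary \ref{sub}, $A|_Q$ is a character if $m(L)=2$. The same holds if $G$ has no regular element of odd order, since $m(G)=2$. It remains to derive a contradiction when $m(L)\geq3$ and $G$ has a regular $p$-element $x$ with $p$ odd.

Put $H=L\langle x\rangle$. A Sylow $p$-subgroup of $H$ is split, and its character is trivial on its intersection with $L$. So there is a character $\nu\ne1$ of the $p$-group $H/L$ with
\begin{equation}\label{nu}
A(g_p)=\nu(g)+\nu(g)^{-1}\qquad(g\in H),
\end{equation}
where $g_p$ is the $p$-part of $g$.

\smallskip
\noindent{\bf The case $m(L)=3$:} By Lemma \ref{euler}, $L$ is transitive on the maximal elements of $X(L)$. Let $(R,\lambda)$ be one of them, with stabilizer $H_1$ in $H$. Then $H=LH_1$, and $H_1$ is split with a character $\mu$ extending $\lambda$. By \eqref{nu}, the $p$-part of $\mu$ is $\nu^{\pm1}|_{H_1}\neq1$. Some $h\in L$ carries $(R,\lambda)$ to $(R,\lambda^{-1})$. It normalizes $H_1$ and inverts $\mu$, but it fixes $\nu$. This is impossible for odd $p$.

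\smallskip
\noindent{\bf The case $m(L)=4$:} Now $A=\pm2$ on $L$. If $x$ fixed all four constituents of $A|_L$, we would have $m(H)\geq4$, although $x$ is regular. So $p=3$, and $x$ permutes cyclically three constituents $\theta_1,\theta_2,\theta_3$, whose sum is $V|_L$ or $W|_L$. Thus $3$ divides $|{\rm Out}(S)|$, and $S$ is of Lie type.

By the Frattini argument, there is a $3$-element $y\in N_H(Q)$ with $\nu(y)\ne1$. On $M=Q\langle y\rangle$, equation \eqref{nu} gives $A^2=2+\nu^2+\nu^{-2}$, so $m(M)=2$. By Corollary \ref{sub}, $A|_M$ has a linear constituent. That constituent is faithful on $Z(L)\subset[Q,Q]$. Hence $L=S$.

There is an odd prime $\ell$ such that $S$ has a nontrivial cyclic Sylow $\ell$-subgroup and no element of order $2\ell$. This follows from \cite[Lemmas 2.1 and 2.3]{GV}, except possibly for $\PSL_2(q)$ with $q$ odd and for $\PSL_3(q)$, $\PSU_3(q)$. For the first of these, take $\ell$ dividing whichever of $(q\pm1)/2$ is odd. For the other two, take $\ell$ dividing the order $|T|$ used in Proposition \ref{odd}.

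The $\ell$-singular elements have odd order, so $A=2$ on them. By Lemma \ref{tree}, the $\theta_i$ are exceptional characters. So they agree on $\ell$-regular elements, and
\[A\theta_1-A\theta_j=2\theta_1-2\theta_j\qquad(j=2,3).\]
Each $A\theta_i$ has norm $4$ and contains the trivial character with coefficient $\pm1$. It is therefore a signed sum of four distinct irreducibles. The displayed identities force
\[A\theta_1=\pm1+\theta_1-\theta_2-\theta_3.\]
Taking degrees gives $3\theta_1(1)=\pm1$, which is absurd.
\end{proof}

\subsection*{End of the proof of Theorem \ref{main}}

By Propositions \ref{odd} and \ref{even}, $L$ is a quotient of $\SL_2(\F_q)$ for some $q\geq5$; we take $q=5$ for $A_5$. Also $G/Z\subset\PGL_2(\F_q)\rtimes\Aut(\F_q)$.

The nontrivial irreducible characters of $\SL_2(\F_q)$ are one of degree $q$, some of degree $q\pm1$, and for odd $q$ two each of degree $(q\pm1)/2$. Those of degree $q\pm1$ are fixed by $\PGL_2(\F_q)$. So $n$ and $n+2$ are among
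\[(q\pm1)/2,\qquad q,\qquad j(q\pm1),\]
where $j\le3$, and $j=1$ if $q\le7$. It follows that $n=q-1$, or that $(q,n)$ is $(7,4)$, $(5,2)$ or $(5,3)$.

The case $(7,4)$ is impossible, since the characters of degree $4$ are not real. In the other two cases the outer automorphism moves $W|_L$, so $G=LZ$. Then $W|_L=\Sym^{n-1}\sigma$ for a two dimensional representation $\sigma$ of $\SL_2(\F_5)$. The only irreducible representation of dimension $n+2$ with the same central character is $\Sym^{n+1}\sigma$. So (a) holds.

Let $n=q-1$. Then $V|_L$ is the principal series, possibly reducible, of a character $\chi\neq1$ of $\F_q^\times$. Likewise $W|_L$ is the cuspidal representation, possibly reducible, of a character $\theta\ne1$ of the group $\mu_{q+1}\subset\F_{q^2}^\times$. Both characters are determined up to inversion, and $\chi(-1)=\theta(-1)$. Let $\Phi=\Gal(\F_q/\F_{q_0})$ be the image of $G$ in $\Aut(\F_q)$. It preserves $\{\chi^{\pm1}\}$ and $\{\theta^{\pm1}\}$.

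\smallskip
\noindent{\bf The order of $\Phi$ is odd.} Otherwise $q=q_1^2$, and each of $\chi,\theta$ has order dividing $q_1+1$ or $q_1-1$. Since $\gcd(q_1\pm1,q+1)\le2$, the character $\theta$ has order $2$ and $q\equiv1\pmod 8$. So $\theta(-1)=-1$. But $\chi$ is trivial on a subgroup of even order $q_1\mp1$, so $\chi(-1)=1$. This is a contradiction.

\smallskip
\noindent{\bf Construction of $C$ and $P$.} As $|\Phi|$ is odd, $\chi^{q_0}=\chi^q=\chi$ and $\theta^{q_0}=\theta^q=\theta^{-1}$. Let ${\rm N}$ be the norm from $\F_{q^2}$ to $\F_{q_0^2}$. It maps $\F_q^\times$ onto $\F_{q_0}^\times$ and $\mu_{q+1}$ onto $\mu_{q_0+1}$. So $\chi=\chi_0\circ{\rm N}$, and $\theta$ extends to a character $\Theta_0\circ{\rm N}$ of $\F_{q^2}^\times$.

Since $\Theta_0(-1)=\chi_0(-1)$, we can write $\Theta_0|_{\F_{q_0}^\times}=\chi_0\kappa^2$. Let $C$ be the cuspidal representation of $\GL_2(\F_q)$ attached to $\Theta_0\circ{\rm N}$. Let $P$ be the principal series attached to $(\chi_0\kappa\circ{\rm N},\kappa\circ{\rm N})$. They are irreducible and $\Phi$-invariant, and have the same central character. On $\SL_2(\F_q)$ they restrict to $W$ and $V$.

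\smallskip
\noindent{\bf Comparison.} Let $G'$ be the fibre product of $G$ and $\GL_2(\F_q)\rtimes\Phi$ over $\Aut(S)$. It maps onto $G$ and contains $\SL_2(\F_q)$, diagonally, as a normal subgroup. The quotient $G'/\SL_2(\F_q)$ is a central extension of the cyclic group $(G/Z)/S\subset\Z/2\times\Phi$, so it is abelian.

The representations $V$ and $\tilde P$ of $G'$ have the same multiplicity free restriction to $\SL_2(\F_q)$, and $V$ is irreducible. By Clifford theory, $V\cong\tilde P\otimes\eta$ for a character $\eta$ of this abelian quotient. In the same way $W\cong\tilde C\otimes\eta'$.

Comparing central characters shows that $\eta'/\eta$ is a character of $(G/Z)/S$. If necessary, twist $C$ by the quadratic character of the determinant, so that $\eta'/\eta$ has odd order. Since $V$ is self-dual, twisting by $\eta^2\delta_0$ preserves $V$. As $V|_L$ has at most two constituents, $\eta^2\delta_0$ has order at most $2$. The same holds for $\eta'^2\delta_0$. So $(\eta'/\eta)^4=1$, and hence $\eta=\eta'$.

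Therefore $G\subset\cG(C,P,\Phi)$. Finally, $(G/Z)/S$ maps onto the group $\Phi$ of odd order, so $G/Z$ is $\PSL_2(\F_q)\rtimes\Phi$ or $\PGL_2(\F_q)\rtimes\Phi$. Thus (b) holds. \qed

\end{document}
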